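\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newcommand{\RR}{\mathbb R}
\newcommand{\Om}{\Omega}
\newcommand{\Oe}{\Omega_e}
\newcommand{\bOm}{\overline\Omega}
\newcommand{\pOm}{\partial\Omega}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\cL}{\mathcal L}
\newcommand{\cD}{\mathcal D}
\newcommand{\cS}{\mathcal S}
\newcommand{\cE}{\mathcal E}

\title[Nonlocal Robin conditions and a Loewner theorem]{Characterization of the nonlocal Robin exterior conditions via a Loewner theorem in $\RR^n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\Om\subset\RR^n$ be a bounded connected Lipschitz domain and $0<s<1$. Claus and Warma asked which symmetric semigroups between the Dirichlet and the nonlocal Neumann semigroups of $(-\Delta)^s$ come from a Robin condition given by a measure outside $\Om$. In the first part we extend Loewner's representation theorem for positive semidefinite kernels from intervals to connected open subsets of $\RR^n$. In the second part we use it to answer this question. The role played by locality in the theorem of Arendt and Warma is taken by a single conformally invariant second order equation for the jump kernel. We also prove that this equation and two-sided order bounds describe exactly the strong limits of fractional Robin semigroups.
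\end{abstract}

\maketitle

\section{Introduction}

Let $0<s<1$ and let $\Om\subset\RR^n$ ($n\ge1$) be a bounded connected open set with Lipschitz boundary and exterior $\Oe:=\RR^n\setminus\bOm$. Our purpose is to decide, from a semigroup on $L^2(\Om)$ alone, whether it is generated by the fractional Laplacian with a Robin exterior condition. With $K(x,y):=C_{n,s}|x-y|^{-n-2s}$, where $C_{n,s}$ is the usual normalizing constant, the operator and its nonlocal normal derivative \cite{DRV} are
\[
(-\Delta)^su(x)=\mathrm{P.V.}\int_{\RR^n}K(x,y)(u(x)-u(y))\,dy,\qquad
\mathcal N^su(y)=\int_\Om K(x,y)(u(y)-u(x))\,dx,
\]
and the Robin condition reads $\mathcal N^su+\beta u=0$ in $\Oe$.

For the Laplacian the answer is a theorem of Arendt and Warma \cite{AW}. A symmetric semigroup with a regular local form that lies between the Dirichlet and Neumann semigroups has the form $\int_\Om\nabla u\cdot\nabla v\,dx+\int_{\pOm}uv\,d\eta$ for a measure $\eta$. Akhlil \cite{Ak} showed that locality follows from the other assumptions. Keller, Lenz, Schmidt, Schwarz and Wirth \cite{KLSSW} extended the theorem to Dirichlet forms without killing, which include the regional fractional Laplacian. Arora, Chill and Djida \cite{ACD} represented the difference of general dominated forms, under a regularity assumption, by a measure on the square of a compactification.

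For $(-\Delta)^s$, Claus and Warma \cite{CW} constructed the Dirichlet, Robin and Neumann forms $\fa_D,\fa_R,\fa_N$ on $L^2(\Om)$ and proved $0\le T_D\le T_R\le T_N$ for the semigroups. Their paper ends with the converse question \cite[Section 5, Problem (5)]{CW}: if $T_D\le T\le T_N$, when is the form $\fa$ of $T$ equal to
\begin{equation}\label{amu}
\fa_\mu(u,v)=\fa_N(u,v)+\int u_Nv_N\,d\mu
\end{equation}
for a measure $\mu$ outside $\Om$? Here $u_N$ is the Neumann extension of $u$. The results above do not answer this, for two reasons.
\begin{itemize}
\item The form $\fa_N$ does not extend $\fa_D$. Consequently the semigroups between $T_D$ and $T_N$ depend on a free function of $2n$ variables, while a Robin coefficient has only $n$ variables.
\item The measure must be found in $\Oe$, a set which is not part of the state space or of its boundary.
\end{itemize}

The free function is the \emph{jump kernel} $J$ of $T$. It is determined by
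\[
\lim_{t\downarrow0}\frac1t\,(T(t)u,v)=\int_\Om\int_\Om J(x,z)u(x)v(z)\,dx\,dz
\]
for test functions with disjoint supports. Abatangelo \cite{Ab} showed that exterior conditions of Neumann and Robin type can be absorbed into such a kernel; see \cite{CKSV} for recent heat kernel estimates based on this. We go in the opposite direction. We show that the missing condition is the following equation for the ratio $G:=J/K$:
\begin{equation}\label{PDE}
\sum_{i,j=1}^n\Big(|x-z|^2\delta_{ij}-2(x_i-z_i)(x_j-z_j)\Big)\frac{\partial^2G}{\partial x_i\partial z_j}=2s(n+2s)\,(G-1).
\end{equation}
It is understood in the sense of distributions on $\{(x,z)\in\Om\times\Om:x\ne z\}$, and its coefficients do not depend on $\Om$. Our results are the following.

\begin{enumerate}[(i)]
\item Theorem \ref{thm-L} is a \textbf{Loewner theorem in $\RR^n$}. For $\gamma>\max\{n/2,n-2\}$, it identifies the kernels
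\[
c+\int_{\RR^n\setminus U}\frac{dm(y)}{|x-y|^{\gamma}|z-y|^{\gamma}},\qquad c\ge0,\quad m\ge0,
\]
on a connected open set $U$ as the locally bounded positive semidefinite solutions of one differential equation. The case $n=\gamma=1$ is the representation underlying Loewner's theorem on operator monotone functions \cite{Lo}.

\item Theorem \ref{thm-mu} \textbf{answers the question of Claus and Warma}. If $T_D\le T\le T_N$, then $\fa=\fa_\mu$ if and only if $\fa$ is regular, $\fa(u,u)\ge\fa_N(u,u)$ for test functions, and \eqref{PDE} holds. Regularity is automatic for $s\le\frac12$. The measure may have an atom at infinity, whose mass we compute from $\fa$.

\item Theorem \ref{thm-cl} describes the \textbf{closure of the Robin semigroups}, with no regularity assumption. A symmetric $C_0$-semigroup $T$ is a strong limit of semigroups $T_R$ if and only if $T_D\le T\le T_N$, the inequalities $\fa_N(u,u)\le\fa(u,u)\le\fa_D(u,u)$ hold for test functions, and \eqref{PDE} holds. The associated operator is then a realization of $(-\Delta)^s$ with $\mathcal N^su+\beta u=0$ for a unique $\beta:\Oe\to[0,\infty]$. An additional term on $\pOm$ can occur precisely when $s>\frac12$.
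\end{enumerate}

The operator in \eqref{PDE} is known in conformal field theory. It is a multiple of the Casimir operator of the M\"obius group acting on pairs of points, that is, of the Laplacian on the space of geodesics of hyperbolic space, and its eigenvalue equation is used there for operator product expansions \cite{CLMMS}. The new point in (i) is that positivity forces every locally bounded solution to come from a measure outside the domain. The proof follows the plan of Bendat and Sherman \cite{BS} for Loewner's theorem, which combines a moment problem with a Bernstein type argument. The proof of (iii) adapts the method of Dal Maso and Garroni \cite{DG} for relaxed Dirichlet problems.

Section \ref{s2} fixes the setting and constructs the jump kernel. Sections \ref{s3}, \ref{s4} and \ref{s5} contain (i), (ii) and (iii). Section \ref{s5} ends with examples showing that \eqref{PDE}, the form inequalities and connectedness cannot be dropped. Some remaining questions are listed in Section \ref{s6}.

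\section{Functional setup and preliminaries}\label{s2}

All functions are real valued, and $(\cdot,\cdot)$ and $\|\cdot\|$ refer to $L^2(\Om)$. For a kernel $q$ on $\Om\times\Om$ we write
\begin{gather*}
\delta u(x,z):=u(x)-u(z),\qquad [u,v]_q:=\frac12\iint q\,\delta u\,\delta v\,dx\,dz,\\
\langle q,u\otimes v\rangle:=\iint q(x,z)u(x)v(z)\,dx\,dz,\qquad \kappa_q(x):=\int_\Om q(x,z)\,dz.
\end{gather*}
A symmetric kernel is \emph{positive semidefinite} if $\langle q,u\otimes u\rangle\ge0$ for all test functions $u$.

\subsection{The forms with exterior conditions}
Let $V:=W^{s,2}(\Om)$ and $V_c:=V\cap C(\bOm)$. We use the following standard facts \cite{NPV,Gr}. The space $V$ consists of the restrictions of $W^{s,2}(\RR^n)$, embeds compactly into $L^2(\Om)$, and contains $V_c$ densely. The space $V\cap L^\infty(\Om)$ is an algebra. The space $\cD(\Om)$ is dense in the space of functions whose zero extension lies in $W^{s,2}(\RR^n)$, and it is dense in $V$ if $s\le\frac12$.

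For $y\in\Oe$ and $x\in\Om$ put
\[
\rho(y):=\int_\Om K(z,y)\,dz,\qquad \pi_y(x):=\frac{K(x,y)}{\rho(y)},\qquad \pi_\infty(x):=\frac1{|\Om|}.
\]
(In \cite{CW}, $\rho$ does not include the factor $C_{n,s}$.) The Neumann extension of $u\in L^2(\Om)$ is $u_N(y):=\int_\Om\pi_yu\,dx$ for $y\in\Oe\cup\{\infty\}$. If $u\in C(\bOm)$, we set $u_N:=u$ on $\pOm$.

Given a measurable $\beta:\Oe\to[0,\infty]$, let $\theta:=\beta/(\beta+\rho)\in[0,1]$. Let $u_\beta$ be $u$ in $\Om$ and $(1-\theta)u_N$ in $\Oe$. This is the extension satisfying $\mathcal N^su_\beta+\beta u_\beta=0$ in $\Oe$, which means $u_\beta=0$ where $\beta=\infty$. Define
\begin{equation}\label{kbeta}
k_\beta(x,z):=\int_{\Oe}\frac{K(x,y)K(z,y)}{\rho(y)+\beta(y)}\,dy=\int_{\Oe}(1-\theta)\rho\,\pi_y(x)\pi_y(z)\,dy,\qquad J_\beta:=K+k_\beta .
\end{equation}
Since $\rho(y)\ge c(1+|y|)^{-n-2s}$, the kernel $k_0$ is locally bounded in $\Om\times\Om$. It is bounded below by a positive constant, and $\kappa(x):=\kappa_{k_0}(x)=\int_{\Oe}K(x,y)\,dy$ is locally bounded in $\Om$.

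Let $\cE(f,g):=\frac12\iint_{\RR^{2n}\setminus\Oe^2}K\,\delta f\,\delta g$ be the energy of \cite{DRV}. The variance of $u$ with respect to $\pi_y$ is $[u,u]_{\pi_y\otimes\pi_y}$. Hence every measurable extension $\tilde u$ of $u\in L^2(\Om)$ satisfies
\begin{equation}\label{split}
\cE(\tilde u,\tilde u)=[u,u]_{J_0}+\int_{\Oe}\rho\,(\tilde u-u_N)^2\,dy .
\end{equation}
So the Neumann form is $\fa_N(u,v):=\cE(u_N,v_N)=[u,v]_{J_0}$. By \eqref{split} and the extension property, its domain is $V$, with an equivalent norm. Set
\begin{equation}\label{abeta}
\fa^\beta(u,v):=\fa_N(u,v)+\int_{\Oe}\theta\rho\,u_Nv_N\,dy,\qquad D(\fa^\beta):=\Big\{u\in V:\int_{\Oe}\theta\rho\,u_N^2\,dy<\infty\Big\}.
\end{equation}
By \eqref{split}, $\fa^\infty$ is the Dirichlet form $\fa_D$. For $\beta\in L^1(\Oe)$ we obtain the Robin form $\cE(u_\beta,v_\beta)+\int_{\Oe}\beta u_\beta v_\beta\,dy$ of \cite{CW}. The semigroup of $\fa^\beta$ is denoted by $T^\beta$, so that $T_N=T^0$ and $T_D=T^\infty$.

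\subsection{Sandwiched semigroups}
We recall Ouhabaz's criterion \cite{Ou}. Let $S_1,S_2$ be positivity-preserving symmetric semigroups with forms $\fa_1,\fa_2$. Then $S_1\le S_2$, meaning $S_1(t)f\le S_2(t)f$ for $f\ge0$ and $t\ge0$, if and only if the following two conditions hold.
\begin{itemize}
\item $D(\fa_1)$ is an ideal in $D(\fa_2)$: it is contained in $D(\fa_2)$, and $0\le v\le u$ with $u\in D(\fa_1)$, $v\in D(\fa_2)$ implies $v\in D(\fa_1)$.
\item $\fa_2(u,v)\le\fa_1(u,v)$ for $0\le u,v\in D(\fa_1)$.
\end{itemize}

A symmetric $C_0$-semigroup $T$ on $L^2(\Om)$ is called \emph{sandwiched} if $T_D\le T\le T_N$. We denote its generator by $-A$ and its form by $\fa$, and we put $\fb:=\fa-\fa_N$ on $D(\fa)$. Such a $T$ is submarkovian. So $\fa$ is a Dirichlet form: normal contractions decrease it, bounded functions are dense in $D(\fa)$, and $\fa(u,v)\le0$ if $u,v\ge0$ and $uv=0$ \cite{FOT}. The inclusions $D(\fa_D)\subset D(\fa)\subset V$ are continuous by the closed graph theorem. We call $\fa$ \emph{regular} if $D(\fa)\cap C(\bOm)$ is dense in $D(\fa)$.

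Any symmetric measurable $q$ with $0\le q\le k_0$ gives a Dirichlet form
\begin{equation}\label{aq}
\fa[q](u,v):=[u,v]_{J_0-q}+\int_\Om\kappa_q\,uv\,dx=\fa_N(u,v)+\langle q,u\otimes v\rangle
\end{equation}
with domain $V\cap L^2(\Om,\kappa_q\,dx)$. For a $\sigma$-finite measure $\mu$ on $\Oe\cup\{\infty\}$, the variance formula yields
\begin{equation}\label{var}
\int u_N^2\,d\mu+[u,u]_{q_\mu}=\int_\Om\kappa_{q_\mu}u^2\,dx,\qquad\text{where } q_\mu:=\int\pi_y\otimes\pi_y\,d\mu(y).
\end{equation}
Hence $\fa^\beta=\fa[k_0-k_\beta]$, and in particular $\fa_D=\fa[k_0]$. By Ouhabaz's criterion, the semigroup of every $\fa[q]$ is sandwiched.

The next lemma says that these are all the examples, up to a boundary term. For regular forms compare \cite{ACD}. The argument which confines the boundary term to the diagonal is in the spirit of \cite{Ak,ACD}.

\begin{lem}\label{lem-str}
Let $T$ be sandwiched. There is a unique symmetric kernel $q$ with $0\le q\le k_0$ a.e. for which the following hold.
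\begin{enumerate}[(a)]
\item $\fb(u,v)=\langle q,u\otimes v\rangle$ for $u\in D(\fa)$ and $v\in D(\fa_D)$.
\item $\fb(u,v)\ge\langle q,u\otimes v\rangle$ for $0\le u,v\in D(\fa)$.
\item For bounded $0\le u,w\in D(\fa)$ there is a finite measure $\eta_{u,w}\ge0$ on $\pOm$ with
\begin{equation}\label{bim}
\fb(u\varphi,w\psi)=\langle q,u\varphi\otimes w\psi\rangle+\int_{\pOm}\varphi\psi\,d\eta_{u,w}\qquad(\varphi,\psi\in V_c).
\end{equation}
\end{enumerate}
Moreover, if $s\le\frac12$, then $\cD(\Om)$ is dense in $D(\fa)$.
\end{lem}

\begin{proof}
A continuous bilinear form on test functions which is non-negative on pairs of non-negative functions is given by a positive Radon measure on the product. Indeed, its Schwartz kernel has non-negative convolutions with tensor products of mollifiers.

\textbf{Step 1.} Apply this to $\fb$ and to $\fa_D-\fa$, whose sum has kernel $k_0$. We obtain a unique symmetric $q$ with $0\le q\le k_0$ and $\fb(u,v)=\langle q,u\otimes v\rangle$ on $\cD(\Om)$. Since $\langle k_0,|u|\otimes|v|\rangle\le\|\sqrt\kappa\,u\|\,\|\sqrt\kappa\,v\|$, the identity extends to $u,v\in D(\fa_D)$.

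\textbf{Step 2.} Let $u,w$ be as in (c). By the ideal property, $B(\varphi,\psi):=\fb(u\varphi,w\psi)$ is defined on $V_c\times V_c$. It is non-negative on non-negative pairs, so $|B(\varphi,\psi)|\le B(1,1)\|\varphi\|_\infty\|\psi\|_\infty$. Hence $B$ is given by a finite measure $M\ge0$ on $\bOm\times\bOm$. If $\varphi,\psi\in\cD(\Om)$, then $u\varphi,w\psi\in D(\fa_D)$. Thus $M$ has density $q(x,z)u(x)w(z)$ on $\Om\times\Om$. If $\varphi,\psi\ge0$ have disjoint supports in $\bOm$, then $\fa(u\varphi,w\psi)\le0$, and so
\[
B(\varphi,\psi)\le-\fa_N(u\varphi,w\psi)=\langle J_0,u\varphi\otimes w\psi\rangle .
\]
Therefore $M$ is absolutely continuous off the diagonal. As $\pOm$ is a null set, the part of $M$ outside $\Om\times\Om$ is carried by the diagonal of $\pOm$. This proves (c).

\textbf{Step 3.} For $0\le u,v\in D(\fa)$, (c) gives
\[
\langle q,(u\wedge j)\otimes(v\wedge j)\rangle\le\fb(u\wedge j,v\wedge j)\le\fb(u,v),
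\]
and (b) follows as $j\to\infty$. In particular $|\langle q,u\otimes v\rangle|\le\fb(|u|,|v|)$ for all $u,v\in D(\fa)$, so both sides in (a) are continuous on $D(\fa)\times D(\fa)$. For bounded $u\ge0$ and $0\le v\in\cD(\Om)$, (a) is \eqref{bim} with $w=v$, $\varphi=1$, and $\psi\in\cD(\Om)$ equal to $1$ on $\operatorname{supp}v$. Linearity and density give (a) in general.

\textbf{Step 4.} Let $s\le\frac12$. There are $\varphi_j\in V_c$ with compact support in $\Om$ and $0\le\varphi_j\le1$, which are bounded in $V$ and tend to $1$ in $L^2(\Om)$. For bounded $0\le u\in D(\fa)$, the functions $u\varphi_j\in D(\fa_D)$ are bounded in $V$, and $\fb(u\varphi_j,u\varphi_j)\le\fb(u,u)$. So they converge weakly to $u$ in $D(\fa)$. Thus $D(\fa_D)$, and with it $\cD(\Om)$, is dense in $D(\fa)$.
\end{proof}

\begin{defn}
The \emph{jump kernel} of a sandwiched semigroup is $J:=J_0-q$.
\end{defn}

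We have $K\le J\le J_0$, and $-\fa(u,v)=\langle J,u\otimes v\rangle$ for test functions with disjoint supports. So this is the kernel of the introduction. The jump kernel of $T^\beta$ is $J_\beta$.

\section{A Loewner theorem in $\RR^n$}\label{s3}

In this section $U\subset\RR^n$ is any non-empty connected open set and $\gamma>\max\{n/2,\,n-2\}$. With $h:=x-z$ and $S_{ij}:=|h|^2\delta_{ij}-2h_ih_j$, we define
\begin{equation}\label{defL}
\cL k:=\sum_{i,j=1}^nS_{ij}\,\partial_{x_i}\partial_{z_j}k+\gamma\,h\cdot(\nabla_x-\nabla_z)k .
\end{equation}
A pair $(c,m)$ is \emph{admissible} if $c\ge0$ and $m$ is a positive Borel measure on $\RR^n$ with $\int(1+|y|)^{-2\gamma}dm<\infty$. For such a pair let
\begin{equation}\label{kcm}
k_{c,m}(x,z):=c+\int\frac{dm(y)}{|x-y|^\gamma|z-y|^\gamma}.
\end{equation}
This function is real analytic for $x,z\notin\operatorname{supp}m$.

\begin{thm}\label{thm-L}
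For a symmetric $k\in L^\infty_{\rm loc}(U\times U)$ the following are equivalent.
\begin{enumerate}[(i)]
\item $k$ is positive semidefinite, and $\cL k=0$ off the diagonal in the sense of distributions.
\item $k=k_{c,m}$ a.e. for an admissible pair with $m(U)=0$.
\end{enumerate}
The pair is determined by the restriction of $k$ to $B\times B$, for any ball $B\subset U$.
\end{thm}

For $n=\gamma=1$ the equation reads $\partial_x\partial_z\big((x-z)k\big)=0$, and it holds for the Loewner kernels $(f(x)-f(z))/(x-z)$. For $n\ge2$ it is ultrahyperbolic, so elliptic regularity is not available. We begin with some notation and two lemmas.

Put $a:=(x+z)/2$ and $Z:=h\cdot\nabla_h$, and let $\Delta_S$ be the spherical Laplacian in $h/|h|$ (zero if $n=1$). Using $|h|^2\Delta_h=Z(Z+n-2)+\Delta_S$ and $\sum h_ih_j\partial_{h_i}\partial_{h_j}=Z(Z-1)$, we find
\begin{equation}\label{L02}
\cL=\cL_0+\cL_2,\qquad \cL_0:=Z^2+(2\gamma-n)Z-\Delta_S,\qquad \cL_2:=\frac14\sum_{i,j} S_{ij}\,\partial_{a_i}\partial_{a_j}.
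\end{equation}
Since $2\gamma>n$ and $-\Delta_S\ge0$, we have:
\begin{equation}\label{bij}
\cL_0\text{ is bijective on the homogeneous polynomials in $h$ of any degree }j\ge1.
\end{equation}

Next, let
\[
e^\lambda_\xi(x):=(1-2x\cdot\xi+|x|^2|\xi|^2)^{-\lambda},\qquad p^\lambda_\alpha(\xi):=\partial_x^\alpha e^\lambda_\xi(0).
\]
We omit the superscript when $\lambda=\gamma/2$. If $\xi=y/|y|^2$, then $e^\lambda_\xi(x)=|y|^{2\lambda}|x-y|^{-2\lambda}$. Suppose $m$ vanishes on $B(x_0,r)$. Let $\nu$ be $c\delta_0$ plus the image of $|y-x_0|^{-2\gamma}m$ under the inversion $y\mapsto(y-x_0)/|y-x_0|^2$. This is a bijection between such admissible pairs and finite positive measures on $\{|\xi|\le1/r\}$, and
\begin{equation}\label{inv}
k_{c,m}(x,z)=\int e_\xi(x-x_0)\,e_\xi(z-x_0)\,d\nu(\xi).
\end{equation}

\begin{lem}\label{lem-basis}
Let $2\lambda>\max\{0,n-2\}$. The $p^\lambda_\alpha$ form a basis of the polynomials on $\RR^n$. Moreover, with $(t)_j:=t(t+1)\cdots(t+j-1)$,
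\begin{equation}\label{lap}
\Delta_x^je^\lambda_\xi(0)=4^j(\lambda)_j(\lambda+1-\tfrac n2)_j\,|\xi|^{2j}.
\end{equation}
\end{lem}

\begin{proof}
If $H$ is a homogeneous harmonic polynomial of degree $l$, then Hobson's formula $H(\partial)f(|y|^2)=2^lH(y)f^{(l)}(|y|^2)$ gives
\begin{equation}\label{hob}
H(\partial)\Delta^j|y|^{-2\lambda}=4^j(\lambda)_j(\lambda+1-\tfrac n2)_j\,(-2)^l(\lambda+j)_l\;H(y)\,|y|^{-2\lambda-2j-2l}.
\end{equation}
The constant is not zero, and the case $H=1$ gives \eqref{lap}.

Since $e^\lambda_{t\xi}(x)=e^\lambda_\xi(tx)$, the polynomial $p^\lambda_\alpha$ is homogeneous of degree $|\alpha|$. So it suffices to prove linear independence in each degree $d$. A linear relation means that $Q(\partial)|y|^{-2\lambda}=0$ for $y\ne0$, with $Q$ homogeneous of degree $d$. Write $Q(y)=\sum_j|y|^{2j}H_{d-2j}(y)$ with $H_l$ harmonic of degree $l$, and apply \eqref{hob} on the unit sphere. Spherical harmonics of different degrees are orthogonal, so every $H_l$ vanishes.
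\end{proof}

The second lemma reduces Theorem \ref{thm-L} to smooth kernels. Let $\mathcal G$ be the group of similarities $gx=tOx+b$ with $t>0$, $O\in SO(n)$, $b\in\RR^n$, and let $dg$ be a right Haar measure.

\begin{lem}\label{lem-smooth}
Let $k$ satisfy Theorem \ref{thm-L}(i) and let $U'\Subset U$ be open. If $0\le\zeta\in C_c^\infty(\mathcal G)$ is supported close enough to the identity, then
\[
k^\zeta(x,z):=\int_{\mathcal G}k(gx,gz)\,\zeta(g)\,dg\qquad(x\ne z)
\]
extends to a smooth positive semidefinite solution of $\cL k^\zeta=0$ on $U'\times U'$.
\end{lem}

\begin{proof}
Similarities preserve positive semidefiniteness and commute with $\cL$. So only smoothness has to be shown.

\textbf{Step 1: Off the diagonal.} For $x\ne z$ the map $g\mapsto(gx,gz)$ is a submersion, and
\[
k^\zeta(g'x,g'z)=\int k(gx,gz)\,\zeta(gg'^{-1})\,dg .
\]
Hence $k^\zeta$ is smooth off the diagonal, and every product of infinitesimal generators of $\mathcal G$ maps it to a bounded function. With $R_{ij}:=h_i\partial_{h_j}-h_j\partial_{h_i}$, the generators are
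\[
\partial_{a_i},\qquad a\cdot\nabla_a+Z,\qquad a_i\partial_{a_j}-a_j\partial_{a_i}+R_{ij}.
\]
Fix $a_0\in U'$ and a small $r_0>0$. Let $\cS^\sigma$ be the class of smooth functions on $\{|a-a_0|<r_0,\ 0<|h|<r_0\}$ which are even in $h$, and which are $O(|h|^\sigma)$ together with their images under all products of $\partial_{a_i}$, $Z$, $R_{ij}$. We have shown that $k^\zeta\in\cS^0$. Clearly $\cL_2\cS^\sigma\subset\cS^{\sigma+2}$.

\textbf{Step 2: If $v\in\cS^0$ and $f:=\cL_0v\in\cS^\sigma$ with $\sigma>0$, then $v-v_0\in\cS^\sigma$ for some $v_0\in\cS^0$ depending only on $a$.}
Put $t=\log|h|$. On the eigenspace $-\Delta_S=\omega\ge0$, the equation is
\[
v''+(2\gamma-n)v'+\omega v=f .
\]
Let $Y_\omega$ solve the homogeneous equation with $Y_\omega(0)=0$ and $Y_\omega'(0)=1$. The quantity $(Y_\omega')^2+\omega Y_\omega^2$ does not increase, so $|Y_\omega(\tau)|\le\tau$ for $\tau\ge0$. Thus the operator $Y(\tau):=Y_{-\Delta_S}(\tau)$ has norm at most $\tau$ on $L^2(S^{n-1})$. Put
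\[
\tilde v(a,t):=\int_0^\infty Y(\tau)f(a,t-\tau)\,d\tau .
\]
Then $\|\tilde v(a,t)\|_{L^2(S^{n-1})}\le Ce^{\sigma t}$. The map $f\mapsto\tilde v$ commutes with $\partial_{a_i}$, $Z$, $R_{ij}$ and $h\mapsto-h$. The Sobolev embedding on the sphere therefore gives $\tilde v\in\cS^\sigma$, and $\cL_0\tilde v=f$.

Each component of $v-\tilde v$ solves the homogeneous equation and is bounded as $t\to-\infty$. All characteristic roots have negative real part, except the simple root $0$ for $\omega=0$. So $v_0:=v-\tilde v$ does not depend on $h$. (For $n=1$ this uses evenness.)

\textbf{Step 3: Expansion at the diagonal.} We claim that for every $j\ge0$,
\[
k^\zeta=P_0+P_2+\dots+P_{2j}+r_j,\qquad r_j\in\cS^{2j+2},
\]
where $P_{2i}\in\cS^{2i}$ is a homogeneous polynomial of degree $2i$ in $h$, and $\cL_0P_{2i}=-\cL_2P_{2i-2}$ for $i\ge1$. For $j=0$ this is Step 2 applied to $\cL_0k^\zeta=-\cL_2k^\zeta\in\cS^2$. Given the expansion for $j$, use \eqref{bij} to solve $\cL_0P_{2j+2}=-\cL_2P_{2j}$. Then $r_{j+1}:=r_j-P_{2j+2}$ tends to $0$ as $h\to0$, and $\cL_0r_{j+1}=-\cL_2r_j\in\cS^{2j+4}$. By Step 2, $r_{j+1}\in\cS^{2j+4}$, which proves the claim.

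Since $|h|^2\partial_{h_l}=h_lZ+\sum_ih_iR_{il}$, all derivatives of $r_j$ of order at most $2j+1$ tend uniformly to $0$ as $h\to0$. Hence $k^\zeta$ extends to a $C^{2j+1}$ function for every $j$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm-L}]
\textbf{Step 1: (ii) implies (i).} Positivity is clear. By translation invariance it suffices to check the equation for $k=|x|^{-\gamma}|z|^{-\gamma}$. For this kernel
\[
\frac{|x|^2|z|^2}{\gamma^2k}\,\cL k=|h|^2\,x\cdot z-2(h\cdot x)(h\cdot z)-|z|^2\,h\cdot x+|x|^2\,h\cdot z .
\]
Substituting $h=x-z$ shows that the right hand side is zero.

\textbf{Step 2: Uniqueness.} Suppose $m$ vanishes near $x_0$. By \eqref{inv}, the derivatives of $x\mapsto k_{c,m}(x,x)$ at $x_0$ are the numbers $\int p^\gamma_\alpha\,d\nu$. By Lemma \ref{lem-basis} they determine all moments of the compactly supported measure $\nu$. So the germ of $k_{c,m}$ at $(x_0,x_0)$ determines $(c,m)$.

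\smallskip
In Steps 3--5 we assume that $k$ satisfies (i) and is smooth on $U\times U$, and we put $\phi(x):=k(x,x)$. Positivity then extends from test functions to finite combinations of derivatives of Dirac masses.

\textbf{Step 3: The derivatives of $k$ form a moment matrix.} Let $x_0\in U$, and translate so that $x_0=0$. By Lemma \ref{lem-basis} there is a linear functional $\ell$ on the polynomials with $\ell(p^\gamma_\alpha)=\partial^\alpha\phi(0)$ for all $\alpha$. Apply $\ell$ to each coefficient of the Taylor series of $e_\xi(x)e_\xi(z)$ in $(x,z)$. The resulting formal series is annihilated by $\cL$, by Step 1. On $x=z$ it equals the Taylor series of $\phi$, because $(e_\xi)^2=e^\gamma_\xi$.

Its difference from the Taylor series of $k$ is therefore a formal solution vanishing at $h=0$. By \eqref{L02}, the part of this difference of lowest degree in $h$ is annihilated by $\cL_0$. By \eqref{bij} the difference is zero, that is,
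\begin{equation}\label{hankel}
\partial_x^\alpha\partial_z^{\alpha'}k(x_0,x_0)=\ell(p_\alpha p_{\alpha'})\qquad\text{for all }\alpha,\alpha'.
\end{equation}
Since $\gamma>n-2$, the $p_\alpha$ span all polynomials. Hence $\ell(p^2)\ge0$ for every polynomial $p$.

\textbf{Step 4: Solution of the moment problem.} The polynomial $|\xi|^{2j}$ is a sum of squares. So \eqref{lap} gives
\begin{equation}\label{pos}
\Delta^j\phi(x_0)=4^j(\gamma)_j(\gamma+1-\tfrac n2)_j\,\ell(|\xi|^{2j})\ge4^j(\tfrac n2)_j\,j!\;\ell(|\xi|^{2j})\ge0 .
\end{equation}
As $x_0$ was arbitrary, $\Delta^j\phi\ge0$ in $U$ for all $j\ge0$. Let $\overline{B(x_0,r)}\subset U$. The spherical means about $x_0$ satisfy
\[
M_\phi(r)=\phi(x_0)+\int_0^rt^{1-n}\int_0^t\tau^{n-1}M_{\Delta\phi}(\tau)\,d\tau\,dt .
\]
Iterating and dropping non-negative terms, we get $M_\phi(r)\ge r^{2j}\Delta^j\phi(x_0)/\big(4^j(\frac n2)_j\,j!\big)$. With \eqref{pos} this yields
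\[
\ell(|\xi|^{2j})\le M_\phi(r)\,r^{-2j}\qquad(j\ge0).
\]

We conclude by the usual argument for exponentially bounded moment sequences (cf.\ \cite{BM}). For a polynomial $p$ let $t_j:=\ell(|\xi|^{2j}p^2)\ge0$. The Cauchy--Schwarz inequality gives
\[
t_j^2\le t_{j-1}t_{j+1},\qquad t_j\le\ell(p^4)^{1/2}\,\ell(|\xi|^{4j})^{1/2}\le C_p\,r^{-2j}.
\]
If $t_1>0$, then $t_0>0$ and $t_j\ge t_0(t_1/t_0)^j$. So $t_1\le r^{-2}t_0$ in all cases. Consequently, on the Hilbert space defined by the semi-inner product $\ell(pp')$, the multiplications by $\xi_1,\dots,\xi_n$ are commuting bounded selfadjoint operators whose squares sum to at most $r^{-2}$. Their joint spectral measure at the vector $1$ is a positive measure $\nu$ on $\{|\xi|\le1/r\}$ with $\ell(p)=\int p\,d\nu$. Its mass is $\phi(x_0)$.

\textbf{Step 5: Continuation.} Cauchy's estimates give $|p_\alpha(\xi)|\le C\alpha!\,(C/r)^{|\alpha|}$ for $|\xi|\le1/r$, where $C=C(n,\gamma)$. By \eqref{hankel},
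\[
\partial_x^\alpha\partial_z^\alpha k(x_0,x_0)\le\phi(x_0)\big(C\alpha!\,(C/r)^{|\alpha|}\big)^2
\]
whenever $\overline{B(x_0,r)}\subset U$. Positivity gives
\[
|\partial_x^\alpha\partial_z^{\alpha'}k(x,z)|^2\le\partial_x^\alpha\partial_z^\alpha k(x,x)\;\partial_x^{\alpha'}\partial_z^{\alpha'}k(z,z).
\]
Hence $k$ is real analytic on $U\times U$. By \eqref{inv} and \eqref{hankel}, it agrees near $(x_0,x_0)$ with $k_{c,m}$, for an admissible pair with $m$ vanishing near $x_0$. By Step 2 this pair is locally constant in $x_0$, hence constant on $U$. So $m(U)=0$, and $k=k_{c,m}$ on the connected set $U\times U$ by analyticity.

\textbf{Step 6: Removal of smoothness.} Let $k$ satisfy (i). Exhaust $U$ by increasing connected open sets $U_j\Subset U$ containing a fixed point $x_0$. By Lemma \ref{lem-smooth} we can choose an approximate identity $(\zeta_j)$ on $\mathcal G$ such that $k^{\zeta_j}$ is smooth on $U_j\times U_j$. Then $k^{\zeta_j}\to k$ in $L^1_{\rm loc}(U\times U)$.

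By Steps 3--5, $k^{\zeta_j}$ has the form \eqref{inv} with a measure $\nu_j$ carried by the compact set $F_j$, the image of $(\RR^n\cup\{\infty\})\setminus U_j$ under the inversion. The masses $k^{\zeta_j}(x_0,x_0)$ are bounded, because $k$ is bounded near $(x_0,x_0)$. A subsequence of $(\nu_j)$ thus converges weakly to a measure $\nu$ on $\bigcap_jF_j$. For $x,z\in U_i$ the integrand in \eqref{inv} is continuous on $F_i$. Passing to the limit gives (ii).
\end{proof}

\section{The sandwiched semigroups given by a measure}\label{s4}

From now on $U=\Om$ and $\gamma=n+2s$. Let $\Box:=\sum S_{ij}\partial_{x_i}\partial_{z_j}$ be the operator in \eqref{PDE}. Since $\sum_jS_{ij}h_j=-|h|^2h_i$ and $\Box|h|^\gamma=\gamma(\gamma-n)|h|^\gamma$, we have
\[
\Box(|h|^\gamma k)=|h|^\gamma\big(\cL k+\gamma(\gamma-n)k\big).
\]
For a sandwiched semigroup, $G-1=C_{n,s}^{-1}|h|^\gamma(k_0-q)$. Moreover $k_0$ is the kernel \eqref{kcm} of the admissible pair $(0,\,C_{n,s}^2\rho^{-1}1_{\Oe}\,dy)$, so $\cL k_0=0$. Thus, off the diagonal,
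\begin{equation}\label{equiv}
\eqref{PDE}\iff\cL(k_0-q)=0\iff\cL q=0 .
\end{equation}

Let $\mu$ be a Borel measure on $(\RR^n\setminus\Om)\cup\{\infty\}$ with values in $[0,\infty]$. Following \cite{CW}, we write $\fa=\fa_\mu$ if $\fa$ is the closure of the form \eqref{amu} defined on
\[
D_\mu:=\Big\{u\in V_c:\int u_N^2\,d\mu<\infty\Big\}.
\]

\begin{thm}\label{thm-mu}
Let $T$ be sandwiched, with form $\fa$. The following are equivalent.
\begin{enumerate}[(i)]
\item $\fa=\fa_\mu$ for a Borel measure $\mu$ on $(\RR^n\setminus\Om)\cup\{\infty\}$.
\item $\fa$ is regular, $\fa(u,u)\ge\fa_N(u,u)$ for all $u\in\cD(\Om)$, and \eqref{PDE} holds.
\end{enumerate}
The restriction of $\mu$ to $\Oe\cup\{\infty\}$ is unique, and
\begin{equation}\label{atom}
\mu(\{\infty\})=\inf\Big\{\fa(u,u)-\fa_N(u,u):\ u\in\cD(\Om),\ \int_\Om u\,dx=|\Om|\Big\}.
\end{equation}
So $\mu$ lives on $\RR^n\setminus\Om$ exactly when this infimum is zero. If $s\le\frac12$, then regularity can be omitted from (ii), and $\mu$ can be chosen with $\mu(\pOm)=0$.
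\end{thm}

\begin{proof}
We write $\mu_e$ for the part of $\mu$ on $\Oe\cup\{\infty\}$.

\textbf{Step 1: (i) implies (ii).} Regularity holds by definition. Let $u\in\cD(\Om)\subset D(\fa)$, and take $u_j\in D_\mu$ with $u_j\to u$ in $D(\fa)$. Then $(u_j)_N\to u_N$ pointwise on $\Oe\cup\{\infty\}$, so $u_N\in L^2(\mu_e)$ by Fatou's lemma. Since $u=0$ on $\pOm$, we get $u\in D_\mu$ and $\fb(u,u)=\int u_N^2\,d\mu_e\ge0$.

If $u\ge0$ and $u\neq0$, then $\rho u_N\ge c_u(1+|y|)^{-\gamma}$ on $\Oe$ with $c_u>0$. Hence
\begin{equation}\label{mum}
c=|\Om|^{-2}\mu(\{\infty\}),\qquad m=C_{n,s}^2\,\rho^{-2}\,\mu|_{\Oe}
\end{equation}
is an admissible pair, and $q=q_{\mu_e}=k_{c,m}$. Theorem \ref{thm-L} and \eqref{equiv} give \eqref{PDE} and the uniqueness of $\mu_e$.

\textbf{Step 2: Proof of \eqref{atom}.} The inequality $\le$ is clear. Let $B(x_0,r)\subset\Om$. By \eqref{inv}, $\fb(u,u)=\int\hat u^2\,d\nu$, where $\hat u(\xi):=\int_\Om u(x)e_\xi(x-x_0)\,dx$. Note that $\hat u(0)=\int_\Om u\,dx$. Take for $u$ combinations of derivatives of a mollifier concentrating at $x_0$. By Lemma \ref{lem-basis}, $\hat u$ can then approximate any polynomial uniformly on $\{|\xi|\le1/r\}$. The polynomials $|\Om|(1-r^2|\xi|^2)^j$, $j\to\infty$, show that the infimum is at most $|\Om|^2\nu(\{0\})=\mu(\{\infty\})$.

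\textbf{Step 3: The exterior measure.} Assume (ii). The kernel $q$ is locally bounded and positive semidefinite, and $\cL q=0$ off the diagonal. By Theorem \ref{thm-L}, $q=k_{c,m}$ with $m(\Om)=0$. For $y\in\pOm$ the interior cone property gives $\int_\Om|z-y|^{-\gamma}dz=\infty$. Since $\kappa_q\le\kappa<\infty$ a.e., Tonelli's theorem forces $m(\pOm)=0$. So \eqref{mum} defines a measure $\mu_e$ with $q=q_{\mu_e}$.

\textbf{Step 4: The boundary measure.} This part follows the local case \cite{AW}. Let $X\supset\Om$ be the relatively open set of points of $\bOm$ at which some element of $D(\fa)\cap C(\bOm)$ does not vanish. For each compact subset of $X$ there is $\chi\in D(\fa)\cap C(\bOm)$, $0\le\chi\le1$, equal to $1$ near that set: truncate a large multiple of a finite sum $\sum|u_i|$.

By \eqref{bim}, the measures $\eta_{\chi,\chi}$ and $\eta_{\chi',\chi'}$ agree on the relative interior of $\{\chi=\chi'=1\}$ in $\bOm$. So they define a Radon measure $\eta$ on $X\cap\pOm$. Put $\eta(B):=\infty$ for Borel sets $B\subset\pOm$ not contained in $X$, and let $\mu:=\mu_e+\eta$. For $u\in V_c$, \eqref{var} gives
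\[
Q(u):=\fa_N(u,u)+\int u_N^2\,d\mu=[u,u]_J+\int_\Om\kappa_qu^2\,dx+\int_{\pOm}u^2\,d\eta\in[0,\infty].
\]
We claim that $Q(u)=\fa(u,u)$ on $V_c$, where $\fa(u,u):=\infty$ for $u\notin D(\fa)$.

If $u$ has compact support in $X$, then $u=\chi u$ for a suitable $\chi$, and the claim is \eqref{bim}. If $u$ does not vanish identically on $\bOm\setminus X$, both sides are infinite. Otherwise $u_\varepsilon:=\operatorname{sgn}(u)(|u|-\varepsilon)^+$ has compact support in $X$. Both functionals decrease when $u$ is replaced by its normal contraction $u_\varepsilon$. Both are lower semicontinuous along $u_\varepsilon\to u$, by Fatou's lemma and by the closedness of $\fa$. The claim follows as $\varepsilon\to0$.

Thus $D_\mu=D(\fa)\cap C(\bOm)$, and the two forms agree there. By regularity, $\fa=\fa_\mu$.

\textbf{Step 5: The case $s\le\frac12$.} By Lemma \ref{lem-str}, $\cD(\Om)$ is a core for both $\fa$ and $\fa[q]$. So $\fa=\fa[q]$, and this form is regular. If (ii) holds, then by \eqref{var} the form \eqref{amu} on $D_{\mu_e}\supset\cD(\Om)$ is a restriction of $\fa[q]$. Hence $\fa=\fa_{\mu_e}$.
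\end{proof}

\section{The closure of the Robin semigroups}\label{s5}

We say that semigroups $T_j$ converge \emph{strongly} to $T$ if $T_j(t)f\to T(t)f$ for all $t\ge0$ and $f\in L^2(\Om)$. For symmetric contraction $C_0$-semigroups this is equivalent to the strong convergence of $(1+A_j)^{-1}$ to $(1+A)^{-1}$, by the Trotter--Kato theorem.

\begin{thm}\label{thm-cl}
Let $T$ be a symmetric $C_0$-semigroup on $L^2(\Om)$ with form $\fa$ and generator $-A$. The following are equivalent.
\begin{enumerate}[(i)]
\item $T$ is the strong limit of Robin semigroups $T^{\beta_j}$ with $0\le\beta_j\in L^1(\Oe)$.
\item $T$ is sandwiched, $\fa_N(u,u)\le\fa(u,u)\le\fa_D(u,u)$ for all $u\in\cD(\Om)$, and \eqref{PDE} holds.
\item $T$ is sandwiched and $J=J_\beta$ for a measurable $\beta:\Oe\to[0,\infty]$.
\end{enumerate}
If these conditions hold, then so do the following assertions.
\begin{enumerate}[(a)]
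\item $\beta$ is determined a.e. by the restriction of $J$ to $B\times B$, for any ball $B\subset\Om$.
\item For $u\in D(A)$, the extension $u_\beta$ has finite energy and satisfies
\[
(-\Delta)^su_\beta=Au\ \text{ weakly in }\Om,\qquad \mathcal N^su_\beta+\beta u_\beta=0\ \text{ in }\Oe .
\]
\item If $s\le\frac12$, then $T=T^\beta$. If $s>\frac12$ and $\fa$ is regular, then $\fa=\fa_\mu$ with $\mu=\theta\rho\,dy+\eta$, where $\theta=\beta/(\beta+\rho)$ and $\eta$ is a Borel measure on $\pOm$.
\end{enumerate}
\end{thm}

The proof needs a convergence criterion. Its test function is borrowed from \cite{DG}.

\begin{lem}\label{lem-conv}
Let $T_j$ and $T$ be sandwiched, with jump kernels $J^{(j)}$ and $J$. Suppose that $J^{(j)}\to J$ a.e., and that $w_j:=(1+A_j)^{-1}1$ converges to $w:=(1+A)^{-1}1$ in $L^2(\Om)$. Then $T_j\to T$ strongly.
\end{lem}

\begin{proof}
Let $0\le f\le1$, $u:=(1+A)^{-1}f$ and $u_j:=(1+A_j)^{-1}f$. It suffices to show that $u_j\to u$ in $L^2(\Om)$. We have $0\le u\le w\le1$ and $0\le u_j\le w_j\le1$. Write
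\[
\{u,w\}(x,z):=u(x)w(z)-u(z)w(x).
\]
For $\varphi\in V_c$ we compute $\fa(u,w\varphi)-\fa(u\varphi,w)$ in two ways: by \eqref{bim}, where the boundary terms cancel, and by the equations for $u$ and $w$. This gives
\begin{equation}\label{wr}
\frac12\iint J\,\{u,w\}\,\delta\varphi\,dx\,dz=\int_\Om(fw-u)\varphi\,dx .
\end{equation}
The same identity holds for $J^{(j)},u_j,w_j$. Since $|\{u,w\}|\le|\delta u|+|\delta w|$, these identities extend to all $\varphi\in V$.

As $u_j\ge0$, we have $\fa_N(u_j,u_j)\le\fa_j(u_j,u_j)\le|\Om|$, and likewise for $w_j$. So every subsequence has a further subsequence along which $u_j\to\bar u\in V$ and $w_j\to w$, in $L^2(\Om)$ and a.e. In $L^2(J_0\,dx\,dz)$, the functions $\{u_j,w_j\}$ are bounded and hence converge weakly to $\{\bar u,w\}$, while $(J^{(j)}/J_0)\delta\varphi$ converges strongly. Therefore \eqref{wr} holds with $\bar u$ in place of $u$. The difference $d:=\bar u-u$ satisfies $|d|\le w$ and
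\[
\frac12\iint J\,\{d,w\}\,\delta\varphi\,dx\,dz+\int_\Om d\,\varphi\,dx=0\qquad(\varphi\in V).
\]
Take $\varphi_\varepsilon:=d/(w+\varepsilon)\in V$. Since
\[
\{d,w\}=(w(x)+\varepsilon)(w(z)+\varepsilon)\,\delta\varphi_\varepsilon-\varepsilon\,\delta d ,
\]
we obtain
\[
[\varepsilon\varphi_\varepsilon,\varepsilon\varphi_\varepsilon]_J+\frac{\|d\|^2}{1+\varepsilon}\le[d,\varepsilon\varphi_\varepsilon]_J .
\]
By the Cauchy--Schwarz inequality, $\delta(\varepsilon\varphi_\varepsilon)$ is bounded in $L^2(J\,dx\,dz)$. It tends to $0$ uniformly because $|\varphi_\varepsilon|\le1$, and hence it tends to $0$ weakly. So the right hand side tends to $0$, and $d=0$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm-cl}]
\textbf{Step 1: (ii) and (iii) are equivalent.} Under (ii), both $q$ and $k_0-q$ are positive semidefinite and are annihilated by $\cL$ off the diagonal. Theorem \ref{thm-L} represents them by two pairs. By uniqueness these add up to the pair $(0,\,C_{n,s}^2\rho^{-1}1_{\Oe}\,dy)$ of $k_0$. By the Radon--Nikodym theorem,
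\begin{equation}\label{qth}
q=\int_{\Oe}\theta\rho\;\pi_y\otimes\pi_y\,dy
\end{equation}
for some $0\le\theta\le1$. This is (iii) with $\beta:=\rho\theta/(1-\theta)$. Conversely, (iii) means \eqref{qth}, and then (ii) follows from \eqref{kbeta}, Theorem \ref{thm-L} and \eqref{equiv}.

\textbf{Step 2: (iii) implies (a)--(c).} Part (a) follows from Theorem \ref{thm-L}. Part (c) follows from Theorem \ref{thm-mu} and Step 5 of its proof. For $u\in D(\fa)$, Lemma \ref{lem-str}(b) gives
\begin{equation}\label{fin}
\int_{\Oe}\theta^2\rho\,u_N^2\,dy\le\langle q,|u|\otimes|u|\rangle\le\fb(|u|,|u|)<\infty .
\end{equation}
So $\cE(u_\beta,u_\beta)<\infty$ by \eqref{split}. For $v\in\cD(\Om)$, polarizing \eqref{split} and using Lemma \ref{lem-str}(a) yields
\[
\cE(u_\beta,v)=\fa_N(u,v)+\int_{\Oe}\theta\rho\,u_Nv_N\,dy=\fa(u,v).
\]
For $u\in D(A)$ this equals $(Au,v)$, which proves (b).

\textbf{Step 3: (i) implies (iii).} Domination passes to strong limits, so $T$ is sandwiched. Along a subsequence, $\theta_j:=\beta_j/(\beta_j+\rho)$ converges weakly$^*$ in $L^\infty(\Oe)$ to some $0\le\theta\le1$. Let $f\in L^\infty(\Om)$ and $v\in\cD(\Om)$. The functions $u_j:=(1+A_j)^{-1}f$ satisfy
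\[
\fa_N(u_j,v)+\int_{\Oe}\theta_j\rho\,(u_j)_Nv_N\,dy=(f-u_j,v).
\]
They are bounded in $V$ and in $L^\infty(\Om)$, and converge to $u:=(1+A)^{-1}f$ in $L^2(\Om)$. Hence $(u_j)_N\to u_N$ boundedly and pointwise. Since $\rho v_N\in L^1(\Oe)$, we can pass to the limit:
\[
\fb(u,v)=\int_{\Oe}\theta\rho\,u_Nv_N\,dy .
\]
Such $u$ are dense in $D(\fa)$. For any $u\in V$, the right hand side is bounded in modulus by
\[
\int_\Om\kappa|uv|\,dx+\iint k_0\,|\delta u|\,|v(x)|\,dx\,dz\le C_v\|u\|_V .
\]
So the identity holds for all $u\in D(\fa)$, and \eqref{qth} follows.

\smallskip
It remains to prove that (iii) implies (i). Put $R:=(1+A)^{-1}$ and $w:=R1$. We shall construct $\beta_j$ to which Lemma \ref{lem-conv} applies.

\textbf{Step 4: $w$ is a subsolution.} We have $0<w\le1$ a.e. Indeed, if $g$ is the indicator function of $\{w=0\}$, then $(Rg,g)\le(w,g)=0$, so $g=0$. Define
\[
\Lambda(v):=\fa_N(w,v)+(w-1,v)+\int_{\Oe}\theta\rho\,w_Nv_N\,dy .
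\]
By Lemma \ref{lem-str}, $\Lambda=0$ on $D(\fa_D)$, and $\Lambda(v)\le0$ for $0\le v\in D(\fa)$. Now let $0\le v\in V$. The functions $v\wedge jw$ belong to $D(\fa)$ and increase to $v$. They satisfy $\delta w\;\delta(v\wedge jw)\ge-|\delta w|\,|\delta v|$ pointwise. Fatou's lemma and monotone convergence give
\begin{equation}\label{sub}
\Lambda(v)\le0\qquad\text{for all }0\le v\in V.
\end{equation}

\textbf{Step 5: Moving the absorption away from $\pOm$.} For $j\ge2$ let $E_j:=\{y:1/j<\operatorname{dist}(y,\Om)<j\}$, and let $E_\infty:=\Oe$. Put $W:=(1-\theta)w_N$ and
\[
\Phi_j(v):=\fa_N(v,v)+\|v-1\|^2+\int_{E_j}\rho\,(v_N-W)^2\,dy\qquad(2\le j\le\infty).
\]
For finite $j$, this functional has a unique minimizer $v_j\in V$, and
\begin{equation}\label{EL}
\fa_N(v_j,v)+(v_j-1,v)+\int_{E_j}\rho\,\big((v_j)_N-W\big)v_N\,dy=0\qquad(v\in V).
\end{equation}
Let $\mathfrak c_j$ be the Dirichlet form \eqref{abeta} with $\theta$ replaced by $1_{E_j}$. Its domain is $V$. Since $w_N-W=\theta w_N\ge0$, \eqref{sub} and \eqref{EL} give
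\[
\mathfrak c_j(w-v_j,v)+(w-v_j,v)\le0\qquad(0\le v\in V).
\]
Choosing $v=(w-v_j)^+$, we get $v_j\ge w$. In particular $(v_j)_N\ge W$.

Next, $\Phi_j(v_j)\le\Phi_j(w)\le\Phi_\infty(w)$, which is finite by \eqref{fin}. So $(v_j)$ is bounded in $V$. Let $\bar v$ be the limit of a subsequence, weakly in $V$ and strongly in $L^2(\Om)$. Lower semicontinuity and Fatou's lemma give $\Phi_\infty(\bar v)\le\Phi_\infty(w)$. Then $d:=\bar v-w$ satisfies $\int_{\Oe}\rho\,d_N^2\,dy<\infty$, that is, $d\in D(\fa_D)$. We have $\Lambda(d)=0$ and
\[
\Phi_\infty(\bar v)=\Phi_\infty(w)+2\Lambda(d)+\fa_D(d,d)+\|d\|^2 .
\]
Hence $d=0$, and $v_j\to w$ in $L^2(\Om)$.

\textbf{Step 6: The coefficients.} Put
\[
w_j:=\Big(1-\frac1j\Big)v_j+\frac1j,\qquad W_j:=\Big(1-\frac1j\Big)W+\frac1j,\qquad
\beta_j:=\rho\,\frac{(w_j)_N-W_j}{W_j}\,1_{E_j}.
\]
Since $(w_j)_N\ge W_j\ge1/j$, the function $\beta_j$ is non-negative and bounded, with compact support in $\Oe$. Moreover
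\[
\theta_j:=\frac{\beta_j}{\beta_j+\rho}=\Big(1-\frac{W_j}{(w_j)_N}\Big)1_{E_j}.
\]
Multiplying \eqref{EL} by $1-1/j$, we obtain $\fa^{\beta_j}(w_j,v)+(w_j,v)=(1,v)$ for all $v\in V=D(\fa^{\beta_j})$. So $w_j=(1+A_j)^{-1}1$, where $-A_j$ generates $T^{\beta_j}$.

By Step 5, $w_j\to w$ in $L^2(\Om)$. Hence $(w_j)_N\to w_N>0$ and $\theta_j\to\theta$ pointwise in $\Oe$. Dominated convergence in \eqref{kbeta} gives $J_{\beta_j}\to J_\beta$ a.e. Lemma \ref{lem-conv} now yields (i).
\end{proof}

\begin{remark}\label{rem-ex}
We record two applications.
\begin{enumerate}[(a)]
\item It is left undecided in \cite[Section 5]{CW} whether the form $\frac12(\fa_D+\fa_N)$ defines a realization of $(-\Delta)^s$. By \eqref{abeta} this form is $\fa^\beta$ with $\beta=\rho$. So it does, with the exterior condition $\mathcal N^su+\rho u=0$.
\item Let $s>\frac12$ and let $\sigma$ be the surface measure. By the trace theorem and Ouhabaz's criterion, the form $\fa_N(u,v)+\int_{\pOm}uv\,d\sigma$ on $V$ defines a sandwiched semigroup with $J=J_0$. It is a strong limit of exterior Robin semigroups, but it is not of the form $T^\beta$. So the threshold $\frac12$ in Theorem \ref{thm-cl}(c) is sharp.
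\end{enumerate}
\end{remark}

\begin{remark}\label{rem-sharp}
The conditions in Theorems \ref{thm-mu} and \ref{thm-cl} are needed. In each example below $\varepsilon>0$ is small, so that $q$ is bounded and $0\le q\le k_0$. Then $\fa=\fa[q]$ is regular and its semigroup is sandwiched.
\begin{enumerate}[(a)]
\item Let $B\Subset\Oe$ be a ball, $g:=\int_B\pi_y\,dy$ and $q:=\varepsilon\,g\otimes g$. Then $\fb(u,u)=\varepsilon(\int_Bu_N\,dy)^2$, so both form inequalities hold. The kernel $q$ has rank one. By \eqref{inv} and Lemma \ref{lem-basis}, a non-zero kernel \eqref{qth} has infinite rank, because a non-zero polynomial vanishes only on a null set. So \eqref{PDE} fails. Unlike locality in \cite{Ak}, it does not follow from order assumptions.
\item Let $y_1\ne y_2$ lie in $\Oe$ and $q:=\varepsilon\,\pi_{y_1}\otimes\pi_{y_1}-\varepsilon^2\,\pi_{y_2}\otimes\pi_{y_2}$. Then \eqref{PDE} holds, but $q$ is not positive semidefinite.
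\item For $q:=\varepsilon\,\pi_{y_1}\otimes\pi_{y_1}$ we have $\fa=\fa_\mu$ with $\mu=\varepsilon\delta_{y_1}$. By uniqueness of $\mu$, Theorem \ref{thm-cl}(iii) fails. So $\fa(u,u)>\fa_D(u,u)$ for some test function, although $T_D\le T$. Thus the quadratic inequality is not necessary for domination, contrary to a remark in \cite[Section 4]{CW}.
\item Suppose instead that $\Om$ has two components $\Om_1,\Om_2$, and let $q:=\varepsilon\,1_{\Om_1}\otimes1_{\Om_1}$. Then Theorem \ref{thm-mu}(ii) holds. But (i) fails, since a non-zero kernel $q_\mu$ is positive everywhere.
\end{enumerate}
\end{remark}

\section{Open problems}\label{s6}

\begin{enumerate}[(1)]
\item \textbf{Disconnected sets.} The sets in \cite{CW} need not be connected, and our criterion does not cover that case. Theorem \ref{thm-L} then produces one measure for each component, and by Remark \ref{rem-sharp}(d) these can differ. \emph{Is there a natural condition on $J$ that links the components?}

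\item \textbf{Other kernels.} Equation \eqref{PDE} comes from the conformal covariance of $|x-y|^{-\gamma}$. \emph{What replaces it for other L\'evy operators?}

\item \textbf{Finite order.} Loewner's theory has a version for matrices of each fixed size. \emph{Which solutions of $\cL k=0$ are positive semidefinite on all sets of at most $N$ points?}
\end{enumerate}

\end{document}
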